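\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\MCB{\mathcal{M}^\times}
\def\Emb{\mathbb{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}

\title{The half twist is an ideal:\\
a short proof that Aganagic's invariant is Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The braid group acts by monodromy on the Fukaya-Seidel category of the
$\mathfrak{sl}_2$ Coulomb branch, and by Webster's bimodules on modules over a
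KLRW algebra. LePage and Shende proved that the two actions agree, and deduced
that Aganagic's Floer-theoretic link invariant is integral, bigraded Khovanov
homology.

We give a shorter proof. Webster's bimodule for a half twist is the two-sided
ideal generated by an idempotent. This ideal is characterized by three
properties, each of which can be read off from a picture of the twisted curves.
No differential in any twisted complex is computed, and the only holomorphic
curves we count are products of plane triangles.
\end{abstract}

\section{Introduction}

Khovanov homology \cite{Kh} is defined combinatorially, and much effort has gone
into finding it in Lagrangian Floer theory. The construction of Seidel and Smith
\cite{SS} is known to produce it in characteristic zero \cite{AS}. A second
construction, proposed by Aganagic \cite{Ag} and developed in \cite{ALR}, was
shown by LePage and Shende \cite{LS} to produce it integrally and with both
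gradings.

The structures being compared are as follows. Let $\MCB$ be the multiplicative
Coulomb branch \cite{BFN} of the quiver $\Gamma=\bullet$ with dimension $d$. A
set $\mathbf a$ of $m$ `red' points in $\C^*$ determines a potential
$\mathcal W_{\mathbf a}$ on $\MCB$. Moving these points gives an action $\rho_A$
of the annular braid group on the Fukaya-Seidel category. The same data
determine a cylindrical KLRW algebra $A$, and Webster defined a braid group
action $\rho_W$ on $\Perf A$ by diagrams. Aganagic, Danilenko, Li, Shende and
Zhou \cite{ADLSZ} constructed a fully faithful functor
\[
 \Emb:\Perf A\hookrightarrow Fuk(\MCB,\mathcal W_{\mathbf a}).
\]
When $d=n$ and $m=2n$, there is a module $\cup_W^n$ of rank one, and a
Lagrangian $\cup_A^n$ made from $n$ figure-eights. For an ordinary braid $\beta$
on $2n$ strands with plat closure $\overline\beta$, Webster showed that
\begin{equation}\label{webster}
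 Kh(\overline\beta)\cong\Hom_A(\cup^n_W,\rho_W(\beta)\,\cup^n_W),
\end{equation}
up to the standard reindexing and overall shift of the gradings.\footnote{See
\cite{Web17,Web16} for the planar algebra and \cite{Web22} for the cylindrical
one. For the passage from fields to $\Z$, see the clarification by Webster
recorded after \cite[Thm.~1.1]{LS}. We quote \eqref{webster} in the same form as
\cite{LS}, and use it only for the last assertion of Theorem \ref{main}.}
Our purpose is to reprove the main theorem of \cite{LS}:

\begin{theorem}\label{main}
For all $d,m$ and every annular braid $\beta$, there is an isomorphism of graded
functors $\rho_A(\beta)\circ\Emb\cong\Emb\circ\rho_W(\beta)$. When $d=n$ and
$m=2n$, we have $\Emb(\cup^n_W)\cong\cup^n_A$. Hence, for ordinary braids
$\beta$,
\[
 Kh(\overline\beta)\cong
 \Hom_{Fuk(\MCB,\mathcal W_{\mathbf a})}(\cup^n_A,\rho_A(\beta)\,\cup^n_A)
\]
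as bigraded abelian groups.
\end{theorem}

Both categories have versions over $\Bbbk=\Z[\eta,\hbar]$, which give the
integral ones on setting $\eta=\hbar=1$. (The parameter $\eta$ is called $u$ in
\cite{LS}.) We prove the first assertion over $\Bbbk$ as well. Like \cite{LS},
we do not address higher coherences among the isomorphisms.

The proof in \cite{LS} constructs a special resolution of each generator, by an
induction that depends on the vanishing of certain Lagrangians. It follows this
resolution through both braiding functors, and then treats morphisms by a
rigidity argument. We avoid these steps by recognizing the whole bimodule at
once. Fix two adjacent red points, and let $e\in A$ be the sum of the
idempotents with no black point between them. Smoothing the red crossing
identifies Webster's bimodule with the ideal $AeA$. This ideal is the only
bimodule $M$ such that
\[
 eM\cong eA,\qquad M=AeM,\qquad \text{$\eta$ and the dots act injectively on $M$.}
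\]
The monodromy bimodule has the first property because curves which avoid the two
red points do not notice if these collide. It has the second because, when a
twisted curve is cut into vertical lines, the line between the red points lies
in negative degree. It has the third because twisted curves can be drawn
transverse to the direction of wrapping.

Sections \ref{sec:KLRW} and \ref{sec:ideal} contain the algebra. Section
\ref{sec:Fuk} reviews the Fukaya category, whose construction we take from
\cite{ADLSZ}, and Section \ref{sec:cut} applies the surgery triangle of
\cite{GPS} to it. The three properties are checked in Section \ref{sec:braid}.
Section \ref{sec:cups} identifies the cups, with no disk count.

\vspace{2mm}

Several ingredients have precedents. From \cite{LS} we take the idea of cutting
multicurves and figure-eights by means of \cite{GPS}, and the observations that
braiding is trivial away from the two red points and that $\cup_A^n$ is disjoint
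from all generators but one. We prove below what we need of these. Aganagic
suggested characterizing the braiding abstractly, as a perverse equivalence
\cite[Sec.~8]{Ag}. Our characterization is instead that of an intermediate
extension \cite{BBD}. Idempotent ideals are a known source of derived
equivalences and braid group actions \cite{IR,BIRS,DW}; for $d=1$, our $A$ is an
affine preprojective algebra and $AeA$ is the ideal of \cite{IR}. Twisting
functors on category $\mathcal O$ have a similar description \cite{KM}. Working
first in the complement of the divisors is also the method of \cite{ADLSZ} and
\cite{vdK}. For a detailed study of the braiding functors when $d=1$, see
\cite{Tong}.

\section{KLRW diagrammatics}\label{sec:KLRW}

\subsection{Generators and relations}

Fix $m$ red points on a circle. An \emph{object} $\theta$ is a configuration of
$d$ further points, called black; we keep one from each isotopy class. The
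$\Bbbk$-algebra $A$ is spanned by strand diagrams on the cylinder, up to
isotopy, and the product is stacking. Red strands do not cross each other, and
black strands may carry dots. The local relations are:
\begin{enumerate}
\item[(R1)] A bigon of two black strands is zero.
\item[(R2)] A bigon of a black and a red strand, on either side of the red one,
equals $\eta$ times the uncrossed strands with a dot on the black one.
\item[(R3)] Dots and strands slide through crossings, with two corrections.
Sliding a dot through a black-black crossing adds $\pm\hbar$ times the diagram
without that dot and crossing. Sliding a red strand through a black-black
crossing adds $\pm\eta\hbar$ times the diagram without those three crossings.
\end{enumerate}
The signs are given in \cite[Fig.~1]{ADLSZ} and will not matter. In the
$J$-grading, dots have degree $2$, black-black crossings $-2$, and red-black
crossings $1$.

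Write $e_\theta$ for the identity diagram of $\theta$, so that
$e_{\theta'}Ae_\theta$ consists of diagrams with top $\theta'$ and bottom
$\theta$. Put $P_\theta=Ae_\theta$, and write $x_i$ for a dot on the $i$th black
strand.

Lifted to the universal cover of the cylinder, a diagram determines a periodic
bijection $w$ from the black points at the top to those at the bottom, which we
call its \emph{matching}. The diagram is \emph{reduced} if it has no dots and no
two lifted strands cross twice. For each $w$ choose a reduced diagram $a_w$, and
let $\ell(w)$ be its number of black-black crossings.

Filter $A$ by the number of black-black crossings. The corrections in (R3) have
lower order. So, to leading order, we may move all dots to the top, bring any
non-reduced diagram to one with a bigon, and pass between any two reduced
diagrams with the same matching. We call this \emph{straightening}. It shows
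that the elements $x^\alpha a_w$, for $\alpha\in\Z_{\ge0}^d$, span $A$. It also
shows:
\begin{itemize}
\item[$(*)$] A dotless diagram with matching $w$ and $\ell(w)$ black-black
crossings equals, to leading order, $a_w$ times one factor $\eta x_i$ for each
superfluous pair of red crossings on the $i$th black strand.
\end{itemize}
The \emph{basis theorem} for KLRW algebras (\cite[Sec.~4]{ADLSZ}, following
\cite{Web17}) says that the $x^\alpha a_w$ are a basis. Since they span over
$\Bbbk$, it is enough to know their independence over $\C[\eta,\hbar]$.

\subsection{The braiding bimodule}

Fix adjacent red points $a$ (on the left) and $a'$ (on the right), and call the
arc from $a$ to $a'$ the \emph{gap}. Webster's functor for the positive half
twist of $a,a'$ is the derived tensor product $B\otimes_A-$. The bimodule $B$ is
spanned by diagrams in which these two red strands cross exactly once. Its
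relations are (R1)--(R3), together with the rule that black strands slide
through the red crossing with no correction. We give the red crossing $J$-degree
zero.

\section{An easy bimodule to recognize}\label{sec:ideal}

Let $e$ be the sum of the $e_\theta$ for which $\theta$ has no black point in
the gap.

\begin{proposition}\label{smoothing}
Replacing the red crossing by two vertical red segments defines a graded
isomorphism of bimodules $\sigma:B\to AeA$.
\end{proposition}

\begin{proof}
To see that $\sigma:B\to A$ is well defined, we need only consider a black
strand sliding through the red crossing. If it runs from one side of the pair to
the other, the two smoothed diagrams are isotopic. If it runs from the gap to
the gap, they are a bigon with the left red strand and a bigon with the right
one, and these are equal by (R2). Clearly $\sigma$ respects stacking and degree.

At the height of the red crossing the gap is empty. Conversely, a red crossing
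can be inserted at any height where the gap is empty. So the image of $\sigma$
is $AeA$.

Choose a reduced diagram $b_w\in B$ for each matching. Straightening applies to
$B$, as a red-red bigon cannot occur, so the $x^\alpha b_w$ span $B$. By $(*)$,
the leading term of $\sigma(x^\alpha b_w)$ is $\mu_wx^\alpha a_w$, where $\mu_w$
is a monomial in the $\eta x_i$. These terms are linearly independent by the
basis theorem. Hence $\sigma$ is injective.
\end{proof}

\begin{proposition}\label{recognition}
Let $M$ be a graded $A$-bimodule over $\Bbbk$ such that
\begin{enumerate}
\item[(a)] $eM\cong eA$ as graded $(eAe,A)$-bimodules;
\item[(b)] $M=AeM$;
\item[(c)] $\eta$ and the dots act injectively, from the left, on each
$e_\theta M$.
\end{enumerate}
Then $M\cong AeA$ as graded bimodules.
\end{proposition}

\begin{proof}
Put $z=\sum_\theta\eta^dx_1\cdots x_d\,e_\theta$. Pushing all strands in the gap
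across $a'$ and back gives an element of $AeA$, which by (R2) is $e_\theta$
times the product of $\eta x_i$ over those strands. Therefore $z\in AeA$.

Let $X=Ae\otimes_{eAe}eA$ be the ordinary tensor product. By (a) there is a
bimodule map $X\to M$ which is bijective on $eX=eA$, and by (b) it is
surjective. Its kernel $N$ is a submodule with $eN=0$, so $zN=0$. By (c), every
element of $X$ killed by $z$ lies in $N$. Thus
\[
 M\cong X/\{\xi\in X: z\xi=0\},
\]
and the right side does not depend on $M$. Finally, $AeA$ satisfies (a) and (b),
and it satisfies (c) by the basis theorem.
\end{proof}

\section{Fukaya-Seidel categories of multiplicative Coulomb branches}
\label{sec:Fuk}

This section reviews the setting of \cite{ADLSZ}. Other accounts are
\cite[Sec.~5]{ALR} and \cite[Sec.~5]{LS}; we use the drawing conventions of the
latter.

\subsection{Drawing objects}

There is a map $\MCB\to\Sym^d\C^*_y$. The \emph{root divisor} lies over the
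locus where two of the $y_i$ agree, and the \emph{matter divisor} over the locus
where some $y_i$ is red. The complement of these divisors is the space of
unordered $d$-tuples of points $(u_i,y_i)\in\C^*_u\times(\C^*_y\setminus\mathbf a)$
with distinct $y_i$, and there $\mathcal W_{\mathbf a}=\sum u_i$. The space
$\MCB$ is independent of $\mathbf a$, and $u_i$ depends on $\mathbf a$ only
through a factor
\begin{equation}\label{factor}
 \prod_j(1-a_j/y_i).
\end{equation}
A holomorphic polygon meeting the matter divisor $p$ times and the root divisor
$q$ times is counted with weight $\eta^p\hbar^q$.

We call $\C^*_y$ the base and $\C^*_u$ the fiber. We draw the base with
horizontal coordinate $\phi\in\R/2\pi\Z$ and vertical coordinate $s\in\R$, with
the red points equally spaced on $s=0$. Wrapping goes left at the top and right
at the bottom. Positive half twists are clockwise.

A \emph{multicurve} $\gamma$ consists of $d$ disjoint curves in the base which
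avoid the red points. Each is an embedded arc which is vertical near infinity,
or an exact figure-eight around two adjacent red points. Multiplying each curve
by a ray from $0$ to $\infty$ in the fiber, and taking the product of the
results, gives a Lagrangian $L_\gamma$, conical at infinity. (The double point
of a figure-eight is removed by a perturbation in the fiber.) The vertical lines
through the black points of $\theta$ give the Lagrangian $T_\theta$. If
$\gamma_t$ is a family of multicurves avoiding moving red points $\mathbf a_t$,
then parallel transport carries $L_{\gamma_0}$ to $L_{\gamma_1}$.

\subsection{Gradings}

The cohomological grading comes from the volume form
$\prod d\log u_i\wedge d\log y_i$, so it is computed one curve at a time. A
curve is graded by a real lift of the angle of its tangent, its \emph{phase}.
The lines of $T_\theta$ have phase $\pi/2$. A vertical line or segment of phase
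$\pi/2-j\pi$ is said to have \emph{shift} $j$; lines with shifts
$j_1,\dots,j_d$ define the object $T_\theta[j_1+\dots+j_d]$. An intersection of
a source curve of phase $\psi'$ with a target curve of phase $\psi$ has degree
zero exactly when
\begin{equation}\label{degree}
 0<\psi'-\psi<\pi.
\end{equation}

The $J$-grading comes from a class in $H^1(\MCB,\Z)$, through lifts of the
Lagrangians to the associated cover. We carry these lifts along every isotopy
and cutting below, so all the resulting maps are homogeneous.

\subsection{Drawing morphisms}\label{sec:morphisms}

The group $\Hom(T_\theta,L_\gamma)$ is the direct limit of the Floer
cohomologies $HF(T_\theta^+,L_\gamma)$ over wrappings $T_\theta^+$. In the base
we replace the line $\phi=\theta_i$ by the \emph{slanted line}
$\phi=\theta_i-f(s)$, where $f(s)=s$ on a large interval, outside which $f$
levels off. In the fiber we replace the ray by a spiral, which meets the ray in
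points $1,x,x^2,\dots,x^N$ of degree zero. A generator of
$CF(T_\theta^+,L_\gamma)$ is thus a pair $(p,x^\alpha)$. Here
$p=(p_1,\dots,p_d)$ is a tuple of intersection points in the base which uses
every curve once, and $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ records the
points in the fibers. Its degree is the sum of the degrees of the $p_i$.

\begin{theorem}[{\cite[Thm.~1.7]{ADLSZ}}]\label{embedding}
The groups $\Hom(T_{\theta'},T_\theta)$ lie in cohomological degree zero, and
are identified with $e_{\theta'}Ae_\theta$, compatibly with products and the
$J$-grading. Hence $P_\theta\mapsto T_\theta$ extends to a fully faithful
$\Bbbk$-linear functor $\Emb$ on $\Perf A$.
\end{theorem}

By the definition of this identification, the dot $x_i$ is the generator
$(\mathbf 1,x_i)$, where $\mathbf 1$ is the tuple of points at which each line
meets its own tilted copy on $s=0$.

\section{Cutting curves}\label{sec:cut}

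We use the surgery triangle of Ganatra, Pardon and Shende, in the form
\cite[Prop.~1.37]{GPS} which does not specify the connecting map. Let $L$ be
obtained from disjoint exact conical Lagrangians $L_1,L_2$, with primitives
vanishing at infinity, by attaching an exact cobordism at infinity, away from
the stop. Suppose that the primitive of the cobordism takes different constant
values on the two ends being attached. Suppose also that the cobordism is thin,
meaning that wrappings can be chosen to avoid its projection to the contact
boundary. Then $L$ is an extension of one of $L_1,L_2$ by the other, when these
are graded by restriction from $L$.

\begin{lemma}\label{cutting}
Suppose every component of a graded multicurve $\gamma$ consists of vertical
segments crossing $s=0$, joined by turns above and below $s=0$. Suppose any
figure-eights are drawn as in Figure \ref{fig}(c), with nothing else above or
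below them. Then $L_\gamma\cong\Emb(C)$, for a complex $C$ with one term for
each way of choosing a segment from every component. If the chosen segments have
positions $\theta$ and total shift $j$, this term is $P_\theta$ in cohomological
degree $-j$, up to a shift of $J$-grading.
\end{lemma}

\begin{proof}
Choose an outermost turn, so that a vertical ray runs from it to infinity
without meeting $\gamma$ again. For a figure-eight, treat the two lower turns
simultaneously. Cut the curve at the turn and continue the loose ends along the
two sides of the ray. The component falls into two arcs, and keeping one or the
other gives multicurves $\gamma_1,\gamma_2$.

Now isotope $\gamma$ by pushing a narrow finger along the ray. A compact subset
of $\MCB$ lies over $\Sym^d$ of a compact annulus. So on any given Liouville
domain, $L_\gamma$ agrees with $L_{\gamma_1}\sqcup L_{\gamma_2}$ once the finger
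is long enough, and the rest of $L_\gamma$ is an exact cobordism. It differs
from the ends of the $L_{\gamma_i}$ only near the conical Lagrangian defined by
the ray and the other components. Its projection therefore lies near finitely
many Legendrians, and it is thin. Each $L_{\gamma_i}$ is connected at infinity,
so the primitive is constant on each of the two ends; we make the constants
differ by adjusting the length of the finger. Thus $L_\gamma$ is an extension of
one $L_{\gamma_i}$ by the other. All these Lagrangians avoid the two divisors,
so the weights $\eta,\hbar$ can be carried along.

By induction on the number of turns, $L_\gamma$ is an iterated extension of the
stated objects $T_\theta[j]$. As $\Emb$ is fully faithful, each connecting map
comes from a chain map of bounded complexes of projectives. The terms of its
cone are those of the two complexes, which gives $C$.
\end{proof}

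\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
 \node[red] at (-.6,0) {$*$}; \node[red] at (.6,0) {$*$};
 \draw[thick,rounded corners=5pt,->]
   (-1.1,-1.5)--(-1.1,.45)--(1.1,-.45)--(1.1,1.5);
 \begin{scope}
  \clip (-2,-1.5) rectangle (2,1.5);
  \foreach \t in {-1.7,0,1.7}
    \draw[thick,teal] ({\t+1.5},-1.5)--({\t-1.5},1.5);
 \end{scope}
 \node at (0,-2) {(a)};
\end{scope}
\begin{scope}[xshift=5cm]
 \node[red] at (-.6,0) {$*$}; \node[red] at (.6,0) {$*$};
 \draw[thick,rounded corners=8pt,->]
   (-1.1,-1.5)--(-1.1,1.1)--(0,1.1)--(0,-1.1)--(1.1,-1.1)--(1.1,1.5);
 \node[left] at (-1.1,.5) {$0$}; \node[right] at (0,.5) {$1$};
 \node[right] at (1.1,.5) {$0$};
 \node at (0,-2) {(b)};
\end{scope}
\begin{scope}[xshift=9.5cm]
 \node[red] at (-.7,0) {$*$}; \node[red] at (.7,0) {$*$};
 \draw[thick,rounded corners=7pt]
   (.2,-.6)--(.2,1.1)--(1.2,1.1)--(1.2,-1.3)--(.4,-1.3)--(-.2,-.6)--
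   (-.2,1.1)--(-1.2,1.1)--(-1.2,-1.3)--(-.4,-1.3)--cycle;
 \node[left] at (-1.2,.5) {$1$}; \node[left] at (-.2,.5) {$2$};
 \node[right] at (.2,.5) {$0$}; \node[right] at (1.2,.5) {$1$};
 \node at (0,-2) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A twisted line drawn as a staircase, transverse to the slanted
lines. (b) The same curve drawn with vertical segments, labeled by their shifts.
(c) A figure-eight and its shifts.}
\label{fig}
\end{figure}

\section{Braiding}\label{sec:braid}

Let $\tau$ be the monodromy functor for the positive half twist of $a,a'$. Put
$T=\bigoplus_\theta T_\theta$ and
\[
 M=\Hom(T,\tau T),\qquad e_{\theta'}Me_\theta=\Hom(T_{\theta'},\tau T_\theta).
\]
This is an $A$-bimodule: $A$ acts on the left by precomposition, and on the
right through $\tau$.

The multicurve of $\tau T_\theta$ is as follows. Lines outside the gap are
unchanged. The lines in the gap become parallel \emph{staircases}, as in Figure
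\ref{fig}(a). Each rises on the left of $a$, passes just above $a$ and just
below $a'$, and rises on the right of $a'$. We take the middle part nearly
horizontal, so that the phase stays in $(-\pi/4,\pi/2]$.

\begin{lemma}\label{torsionfree}
$M$ lies in cohomological degree zero, and $\eta$ and the dots act injectively
on each $e_{\theta'}M$.
\end{lemma}

\begin{proof}
Slanted lines have phase $3\pi/4$, except where they level off; there they have
phase in $(\pi/2,3\pi/4]$ and meet only vertical parts of the target. So
\eqref{degree} holds at every intersection point. Hence
$CF(T^+_{\theta'},\tau T_\theta)$ is a free $\Bbbk$-module of finite rank in
degree zero, and has no differential. In particular $\eta$ acts injectively on
it.

Form $T^{++}_{\theta'}$ from $T^+_{\theta'}$ by replacing $f$ with
$(1+\epsilon)f$ and giving the spirals one more turn. The dot $x_i$ acts by
multiplication with $(\mathbf 1,x_i)\in CF(T^{++}_{\theta'},T^+_{\theta'})$,
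which is a map
\begin{equation}\label{dot}
 CF(T^+_{\theta'},\tau T_\theta)\longrightarrow CF(T^{++}_{\theta'},\tau T_\theta).
\end{equation}
We compute it modulo $(\eta,\hbar)$. Only triangles missing both divisors then
contribute. Their domain is simply connected, so each is a tuple of holomorphic
triangles $y_j$ in the base and $u_j$ in the fiber.

Fix an input $(p,x^\alpha)$. For each $y_j$ or $u_j$, the two input corners
determine lifts of the three boundary curves to the universal cover of the
cylinder. These lifts meet pairwise once, so they bound exactly one triangle,
which is embedded and regular. In the base it is the thin wedge between the
$j$th slanted line and its tilted copy, running from $s=0$ to $p_j$. Its third
corner $p_j'$ is next to $p_j$. For small $\epsilon$ the wedges are disjoint and
contain no red point, so the tuple does miss the divisors. In the fiber, the
triangle with inputs $x^k,x^l$ has output $x^{k+l}$. Therefore
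\[
 (p,x^\alpha)\longmapsto\pm(p',x_ix^\alpha)\pmod{(\eta,\hbar)}.
\]
Distinct generators go to distinct generators, so the matrix of \eqref{dot} has
a nonzero maximal minor. As $\Bbbk$ is a domain, \eqref{dot} is injective. The
lemma follows because direct limits preserve injections.
\end{proof}

\begin{lemma}\label{generated}
Each $\tau T_\theta$ lies in the image of $\Emb$, and $M=AeM$.
\end{lemma}

\begin{proof}
Steepen the staircases as in Figure \ref{fig}(b). Every segment in the gap has
shift $1$, and every other segment has shift $0$. By Lemma \ref{cutting},
$\tau T_\theta\cong\Emb(C)$, where $C$ lies in degrees $\le0$ and $C^0$ is a sum
of modules $P_{\theta'}$ with $\theta'$ having empty gap. So $C^0=AeC^0$, and
$Me_\theta=H^0(C)$ is a quotient of $C^0$.
\end{proof}

\begin{lemma}\label{local}
$eM\cong eA$ as graded $(eAe,A)$-bimodules.
\end{lemma}

\begin{proof}
Let $T_e$ be the sum of the $T_\theta$ with empty gap. The curves defining $T_e$
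and its wrappings all miss a thin disk $D$ around the segment from $a$ to $a'$.
Let the pair $\{a,a'\}$ range over all of $\Sym^2D$, \emph{including the
diagonal}. The factor \eqref{factor} depends smoothly on this pair, and moving
the pair creates no zeros with $y_i\notin D$. So the same curves define families
of Lagrangians over $\Sym^2D$, disjoint from the divisors. (The auxiliary
choices of Floer theory form contractible spaces, and we make them in families.)

These families are constant in the coordinates $(u,y)$, so no intersection
points appear or disappear at infinity. Their Floer cohomologies, with products
and continuation maps, therefore form local systems on $\Sym^2D$. So does the
direct limit $\End(T_e)$. Off the diagonal, transport in this local system is
the action of the parallel transport functors.

The half twist is a loop in $\Sym^2D$, which is contractible. Hence $\tau$
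returns $T_e$ to itself, with its gradings, and acts trivially on $\End(T_e)$.
That is, there is an isomorphism $\nu:T_e\to\tau T_e$ with
$\tau(h)\circ\nu=\nu\circ h$ for all $h\in\End(T_e)$. Since $\tau$ is an
equivalence,
\[
 eA=\Hom(T_e,T)\longrightarrow\Hom(T_e,\tau T)=eM,\qquad
 g\longmapsto\tau(g)\circ\nu,
\]
is bijective, and it commutes with both actions.
\end{proof}

\begin{theorem}\label{braiding}
There is an isomorphism of graded functors
$\tau\circ\Emb\cong\Emb\circ(B\otimes_A-)$, over $\Bbbk$ and over $\Z$.
\end{theorem}

\begin{proof}
By Lemma \ref{generated}, $\tau$ preserves the image of $\Emb$. The induced
endofunctor of $\Perf A$ is the derived tensor product with the bimodule of
Floer cochains from $T$ to $\tau T$. By Lemma \ref{torsionfree} this bimodule
has cohomology only in degree zero, so it is quasi-isomorphic to the ordinary
bimodule $M$. The three lemmas verify the hypotheses of Proposition
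\ref{recognition}, and with Proposition \ref{smoothing} we get
$M\cong AeA\cong B$. The Floer complexes and $B$ are free over $\Bbbk$, so we
may set $\eta=\hbar=1$ to obtain the statement over $\Z$.
\end{proof}

The annular braid group is generated by half twists and by the rotation which
moves every red point one step. In both $\rho_W$ and $\rho_A$, the latter acts
by rigidly rotating the cylinder, and the construction of $\Emb$ commutes with
rigid rotations. Taking inverses and composites proves the first assertion of
Theorem \ref{main}.

\section{Cups}\label{sec:cups}

From now on $\eta=\hbar=1$, $d=n$ and $m=2n$. Group the red points into $n$
adjacent pairs, and let $\Pi$ be the object with one black point in the gap of
each pair. Say that a module $N$ is \emph{supported at $\Pi$} if $e_\theta N=0$
for all $\theta\ne\Pi$. Every crossing has an object other than $\Pi$ at one of
its ends, and a dot is a bigon by (R2). So crossings and dots act by zero on
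such a module, and it is just an abelian group.

Webster's $\cup^n_W$ is the module $S$ supported at $\Pi$ with $e_\Pi S=\Z$. It
is the largest quotient of $P_\Pi$ supported at $\Pi$. Aganagic's $\cup^n_A$ is
the Lagrangian $E$ given by a thin figure-eight around each pair, which we grade
as in Figure \ref{fig}(c). A subscript $k$ will denote the tensor product with a
field $k$.

\begin{lemma}\label{ext}
For every field $k$, the group $\Ext^j_{A_k}(S_k,S_k)$ is nonzero for $j=2n$ and
zero for $j>2n$.
\end{lemma}

\begin{proof}
We take the product of $n$ copies of Webster's resolution for one cup
\cite[\S4.3]{Web16}. The $i$th black point can be placed in the $i$th gap, just
to its left, or just to its right; denote these positions by $\circ,-,+$. By
(R2), the single red-black crossings form a complex
\[
 P_\circ\longrightarrow P_-\oplus P_+\longrightarrow P_\circ
\]
in degrees $-2,-1,0$, once we put a sign on one of them. Crossings for different
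$i$ commute, so the $n$ complexes combine into a total complex $K$ of projective
modules.

Filter $K$ by black-black crossings. By the basis theorem and $(*)$, the
associated graded complex is a direct sum over tops $\theta'$ and matchings $w$.
Each summand is a tensor product of $n$ complexes
$\Z[x]\to\Z[x]^2\to\Z[x]$, one for each strand. Lift the strand to the universal
cover. If its top lies outside the gap at its bottom, then the maps are $(1,x)$
and $(x,-1)$ up to order and sign, and the complex is exact. If its top lies in
that gap, then the maps are $(1,1)$ and $(x,-x)$, and the cohomology is $\Z$ in
degree zero. All strands are of the second kind only when $\theta'=\Pi$ and $w$
is the identity. So $K$ resolves $S$, and $K_k$ resolves $S_k$.

This resolution has length $2n$. Its last term is $P_\Pi$, and the adjacent term
is a sum of modules $P_\theta$ with $\theta\neq\Pi$. The lemma follows on
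applying $\Hom(-,S_k)$.
\end{proof}

\begin{proposition}\label{cups}
$E\cong\Emb(S)$.
\end{proposition}

\begin{proof}
By Lemma \ref{cutting} and Figure \ref{fig}(c), $E\cong\Emb(C)$ for a complex of
projectives $C$ in degrees $[-2n,0]$. Here $C^0=P_\Pi$, and $C^{-1}$ is a sum of
modules $P_\theta$ with $\theta\ne\Pi$. We normalize the $J$-grading of $E$ so
that $C^0$ is unshifted.

If $\theta\ne\Pi$, then $\theta$ leaves one of the $n$ gaps empty. Its slanted
lines miss the corresponding figure-eight, so $\Hom(T_\theta,E)=0$. Thus the
cohomology of $C$ is supported at $\Pi$, and so is that of $C_k$ for every field
$k$. In particular $H^0(C)$ is a quotient of $S$. On the other hand, the map
$P_\Pi\to S$ kills the image of $C^{-1}$, because $\Hom(C^{-1},S)=0$. So we have
a graded map $C\to S$ which is an isomorphism on $H^0$.

It remains to exclude lower cohomology, which we do in the manner of the
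acyclicity lemma of \cite{PS}. Let $H^{-i}(C_k)$ be the lowest nonzero
cohomology module of $C_k$. All the cohomology modules are sums of copies of
$S_k$. By Lemma \ref{ext}, the spectral sequence
\[
 \Ext^p_{A_k}(H^{-q}(C_k),S_k)\Longrightarrow\Ext^{p+q}_{A_k}(C_k,S_k)
\]
lies in the range $p\le2n$, $q\le i$, and its corner term $(p,q)=(2n,i)$ is
nonzero. This term survives, so $\Ext^{2n+i}_{A_k}(C_k,S_k)\ne0$. But $C_k$ is a
complex of projectives in degrees $\ge-2n$, so $i=0$.

The cone of $C\to S$ is therefore a bounded complex of free abelian groups which
becomes acyclic over every field. Its cohomology is both torsion and torsion
free, hence zero.
\end{proof}

This is the second assertion of Theorem \ref{main}. Combining the two assertions
with the full faithfulness of $\Emb$ gives
\[
 \Hom(\cup^n_A,\rho_A(\beta)\,\cup^n_A)\cong
 \Hom\big(\Emb(\cup^n_W),\Emb(\rho_W(\beta)\,\cup^n_W)\big)\cong
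 \Hom_A(\cup^n_W,\rho_W(\beta)\,\cup^n_W),
\]
which is $Kh(\overline\beta)$ by \eqref{webster}. This finishes the proof of
Theorem \ref{main}.

\end{document}
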